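# Aging and Static Order in the Frustrated Ising Lattice Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The out of equilibrium dynamics of the Frustrated Ising Lattice Gas (FILG), so far known from simulations, is studied rigorously. On three dimensional lattices of large coordination, and on hypercubic lattices of large dimension, we prove that the model ages forever after a sudden compression. This holds at fixed temperature, for a wide range of chemical potentials, and for finite or infinite coupling. The density autocorrelation has a plateau from which it decays at every waiting time, and the fluctuation-dissipation theorem is violated. The cause is a static transition of the density variables, in which the particles select one sublattice. The fluctuation-dissipation ratio is close to zero, as in coarsening. We also prove, for any coordination, that there is no threshold density and that persistent aging requires a singularity of the equilibrium density overlap. Whether this singularity occurs on the simple cubic lattice is not decided.

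## I. Introduction

A liquid that is cooled or compressed quickly enough fails to relax on experimental time scales. Its density drifts slowly, its correlations depend on the time $t_w$ elapsed since the preparation, and its responses no longer obey the fluctuation-dissipation theorem (FDT). Mean field spin glasses with one step of replica symmetry breaking (1RSB) give a detailed picture of this aging regime [1]. The system approaches a threshold distinct from equilibrium and the FDT is violated by a constant factor, below a transition that leaves no trace in the thermodynamics. In finite dimension activated processes compete with this mechanism, and a simulation cannot tell whether the aging it displays will ever stop.

The Frustrated Ising Lattice Gas [2,3] is a short range model in which these questions can be posed precisely. Arenzon, Ricci-Tersenghi and Stariolo [4], extending Refs. [5,6], simulated it on the simple cubic lattice. They observed aging of the density autocorrelation and an FDT violation of the 1RSB form, and suggested that the glass transition is purely dynamical. They left open whether the density variables have a static transition, and later equilibrium simulations [7] did not settle the point. We know of no theorem establishing either aging or a static transition for this model in finite dimension.

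Here we prove both, together with the violation of the FDT, for lattices of dimension at least three and large coordination. We also show that a purely dynamical transition is impossible, in a precise sense, on all the lattices considered, the simple cubic one included.

The static proof combines Dobrushin's shift of the interior of a contour [8], Ding and Zhuang's transformation of the disorder [9], and the multiscale estimate of Fisher, Fröhlich and Spencer [10]. Chen *et al.* [11] extended the method of Ref. [9] to translation symmetries, for weak disorder added to a pure system that satisfies the Peierls condition. Their theorem does not cover the FILG, where the disorder has full strength and is itself the source of the repulsion that orders the particles. We handle this with a coarse graining whose finest scale already merges a number of directions of order $\ln d$, where $d$ is the total number of lattice directions. Related estimates in high dimension appear in Refs. [12,13]. The passage from statics to dynamics uses Holley's free energy method [14].

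Section II defines the model and recalls earlier results. Section III treats sudden compressions for any coordination. The static transition is proved in Section IV, aging in Section V and the FDT violation in Section VI. Section VII contains the conclusions.

## II. The Frustrated Ising Lattice Gas

The Hamiltonian is
$$\mathcal H=-J\sum_{\langle xy\rangle}(\varepsilon_{xy}S_xS_y-1)n_xn_y-\mu\sum_x n_x .\tag{1}$$
Here $n_x=0,1$ is an occupation and $S_x=\pm1$ an orientation. The quenched $\varepsilon_{xy}$ are independent fair signs. We set $T=1$ and take $0<J\le\infty$. For $J=\infty$, a configuration is allowed only if every bond between two particles is satisfied.

The interaction is never attractive, so removing a particle lowers a weight at most by a bounded factor. Cutting the bonds or changing the boundary condition at $M$ sites therefore changes $\ln Z$ by $O(M)$, also for $J=\infty$.

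On the cubic lattice with $J=10$, the density after a quench to $\mu\ge6$ appeared to approach a value near $0.673$, independent of $\mu$ [4]. The fluctuation-dissipation ratio, measured with the density held fixed after $t_w$, does not match the equilibrium overlap distribution, and it changes when the density is left free [15]. In an infinite range version with two sublattices and a strong explicit repulsion, Sellitto, Nicodemi and Arenzon [16] found phases with unequal sublattice densities. This is the order that we shall establish in finite dimension, with no interaction beyond (1).

We work on the nearest neighbor lattices
$$\mathbb G=\mathbb Z^k\times\{0,1\}^m,\qquad d=k+m,\qquad \Delta=2k+m .$$
The spatial dimension is $k$ and the coordination is $\Delta$. There are $k$ long directions and $m$ short ones, in which coordinates are added modulo 2. The simple cubic lattice has $k=3$, $m=0$. We write $|x|$ for the graph distance to the origin and define the staggered variable
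$$\tau_x=(-1)^{|x|}(2n_x-1).$$
Finite systems are periodic in the long directions, with even side $L$ and $N$ sites.

The dynamics runs in continuous time and is grand canonical throughout. A move $\alpha$ flips one $S_x$, flips one $n_x$, or exchanges the occupations at the ends of a bond. It occurs at the Metropolis rate $W_\alpha$. The proofs are unchanged if a hopping particle carries its spin. At $t=0$ the lattice is empty and the spins are independent fair signs.

Let $\mathbb E$ denote the average over disorder and histories. We study
$$\rho(t)=\mathbb E\,n_0(t),\qquad q(t,t_w)=\mathbb E\,n_0(t)n_0(t_w),\qquad c(t,t_w)=q(t,t_w)-\rho(t)\rho(t_w).$$
To measure the response, a term $-h\sum_x\xi_xn_x$ with independent fair signs $\xi_x$ is added to $\mathcal H$ at time $t_w$, and
$$\chi_h(t,t_w)=h^{-1}\,\mathbb E\,\xi_0n_0(t).$$
In all these quantities $L\to\infty$ is taken first. The limits exist because the rates are bounded and local [17].

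The static quantities are the pressure $p=\lim N^{-1}\mathbb E\ln Z$ and the pressure of two coupled replicas [18],
$$P(\lambda)=\lim_{N\to\infty} N^{-1}\,\mathbb E\ln\big\langle e^{\lambda\sum_x n_x^1n_x^2}\big\rangle .\tag{2}$$
Both limits exist by the usual decomposition into blocks and are independent of the boundary conditions. Let $\rho_\pm(\mu)$ be the one sided derivatives of $p$ in $\mu$, and let $q_\pm=P'(0\pm)$. At finite $N$, the second derivative of (2) is the nonlinear compressibility $\kappa_{SG}(\lambda)$. Its value at $\lambda=0$ is the quantity discussed in Refs. [4,7].

Finally put $b_J=\ln[2/(1+e^{-2J})]$, so that $b_\infty=\ln2$. The ordered regime is
$$k\ge3,\qquad d\ge d_0,\qquad C_0\ln^3d\le\mu\le\Delta b_J-C_0\ln^3d,\tag{3}$$
where $d_0$ and $C_0$ are large absolute constants. In this regime we write
$$b=\mu/\Delta,\qquad \gamma=\min(b,\,b_J-b),\qquad \delta=e^{-\gamma d/5}.$$
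Thus $\gamma\ge C_0\ln^3d/(2d)$, and $\delta\to0$ as $d\to\infty$. Condition (3) covers the three dimensional lattices $\mathbb Z^3\times\{0,1\}^m$ with $m$ large, and $\mathbb Z^d$ with $d$ large.

## III. Sudden Compressions

In this section $k\ge1$, $m$, $J$ and $\mu$ are arbitrary, and constants $C$ may depend on them. We first show that the free energy density always relaxes. Let $\pi$ be the Gibbs measure and $D$ the relative entropy.

**Lemma 1.** *Let $|h|\le1$, and let $\nu_t$ be the law at time $t$ of the dynamics in the field $h$. For each $t$ and all sufficiently large $L$, uniformly in the disorder and in the allowed initial law,*
$$D(\nu_t|\pi)\le N\Phi(t),\qquad \Phi(t)=C[\ln(2+t)]^{-1/k}.$$

*Proof.* Put $f=\nu_t/\pi$ and $\nabla_\alpha\varphi=\varphi\circ\alpha-\varphi$, and define
$$\mathcal E_\alpha=\pi[W_\alpha(\nabla_\alpha\sqrt f)^2],\qquad \mathcal E=\sum_\alpha\mathcal E_\alpha .$$
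Detailed balance and $(u-v)\ln(u/v)\ge4(\sqrt u-\sqrt v)^2$ give
$$\frac{d}{dt}D(\nu_t|\pi)\le-2\mathcal E .\tag{4}$$
Initially $D\le CN$, so $\mathcal E\le CN/t$ at some time before $t$. Let $\nu$ be the law at that time.

Cut the system into blocks $B$ with sides between $a$ and $2a$ in the long directions. Let $\tilde\pi=\otimes_B\tilde\pi_B$ be the Gibbs measure without the bonds between blocks. Write $\nu_B^\zeta$ and $\pi_B^\zeta$ for the conditional laws in $B$ given the outside configuration $\zeta$. On allowed configurations,
$$\ln(\tilde\pi/\pi)\le CN/a,\qquad \ln(\pi_B^\zeta/\tilde\pi_B)\le Ca^{k-1}.$$
Tensorization of the entropy with respect to $\tilde\pi$ then gives
$$D(\nu|\pi)\le\sum_B\nu\big[D(\nu_B^\zeta|\pi_B^\zeta)\big]+CN/a .$$

Single site moves connect all allowed configurations of a block: empty it, turn the spins and refill it. Their rates are at least $1/C$. There are at most $e^{Ca^k}$ configurations, each of probability at least $e^{-Ca^k}$. The path bound therefore gives a spectral gap of at least $e^{-Ca^k}$. Up to an absolute factor, the logarithmic Sobolev constant of a finite reversible chain is at least its gap divided by $\ln(1/\pi_{\min})$ [19]. Hence the sum over blocks is at most $e^{Ca^k}\mathcal E$.

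For large $t$, take $a=\lfloor(\ln t/2C)^{1/k}\rfloor$ and use that $D$ is nonincreasing. For bounded $t$ the initial bound suffices. ∎

We shall combine this lemma with the entropy inequality
$$\nu[\varphi]\le D(\nu|\pi)+\ln\pi[e^\varphi].\tag{5}$$

**Theorem 1.** *(a) Every limit point of $\rho(t)$ lies in $[\rho_-,\rho_+]$. Moreover $\rho_+(\mu)<\rho_-(\mu')$ whenever $\mu<\mu'$.*

*(b) As $t_w$ and $t-t_w$ diverge in any manner, every limit point of $q(t,t_w)$ lies in $[q_-,q_+]$.*

*Proof.* Inequality (5) with $\varphi=\lambda\sum_x n_x$ gives
$$\lambda\rho(t)\le\Phi(t)+p(\mu+\lambda)-p(\mu).$$
Let $t\to\infty$, and then $\lambda\to0$ from either side.

For strict monotonicity, condition on the odd sites. The even sites become independent. Each has an empty neighborhood with probability at least $(1+e^\mu)^{-\Delta}$, and its occupation then has variance $e^\mu/(1+e^\mu)^2$. Thus $\partial_\mu^2\ln Z\ge N/C$, locally uniformly in $\mu$.

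For (b), regard the configurations at times $t_w$ and $t$ as two replicas. By the Markov property and Lemma 1, their joint law has entropy at most $N[\Phi(t_w)+\Phi(t-t_w)]$ relative to $\pi\otimes\pi$. Hence
$$\lambda\,q(t,t_w)\le P(\lambda)+\Phi(t_w)+\Phi(t-t_w),$$
and we conclude as before. ∎

By (a), a density independent of $\mu$ can only be a transient. By (b), the autocorrelation can decay from a plateau at arbitrarily long times only if $q_-<q_+$. In that case $\kappa_{SG}(\lambda)$ is unbounded, as $N\to\infty$, in every neighborhood of $\lambda=0$. That slow dynamics in finite dimension requires static correlations is also the content of the bounds between time and length scales of Montanari and Semerjian [20].

## IV. Sublattice Order

We now show that the singularity occurs in the regime (3). Let $\Lambda$ be a cube in $\mathbb Z^k$ times $\{0,1\}^m$. The *even* boundary condition is $\tau=+1$ outside $\Lambda$, with all spins summed freely. The dynamical applications require stability under two perturbations, so we consider
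$$\mathcal H-h\sum_{x\in\Lambda}\xi_xn_x-g\,\mathcal N_z,\qquad \mathcal N_z=\sum_x\mathbf 1[\tau_x\ne\tau_{x+z}],\qquad z\neq0.\tag{6}$$

**Theorem 2.** *Assume (3), $|h|\le\gamma/16$ and $0\le g\le\gamma/(32|z|)$. With the even boundary condition, for every $\Lambda$ and $x$,*
$$\mathbb E\big\langle\mathbf 1[\tau_x=-1]\big\rangle\le\delta .\tag{7}$$
*Consequently $q_+\ge\frac12-\delta$ and $q_-\le\delta$.*

In this section $C$ denotes absolute constants and $d$ is large. We set $\ell=\lceil6\log_2d\rceil$ and $R=\ell+1$.

*Contours.* Call a bond *bad* if $\tau$ differs at its ends, that is, if both ends are empty or both are occupied. For a set $\mathcal B$ of bad bonds, let $\mathcal B^0$ and $\mathcal B^1$ be the empty and the occupied ones, and put
$$w(\mathcal B)=e^{b(|\mathcal B^1|-|\mathcal B^0|)}\ \operatorname*{Av}_{S}\prod_{xy\in\mathcal B^1}e^{J(\varepsilon_{xy}S_xS_y-1)},$$
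where Av is the uniform average over spins. Up to a constant, $\mu\sum_xn_x=b\sum_{\langle xy\rangle}(n_x+n_y-1)$. After summing over spins, the weight of $\tau$ is therefore proportional to
$$\mathcal W(\tau)=\exp\Big(h\sum_{x\in\Lambda}\xi_xn_x+g\mathcal N_z\Big)\,w(\mathcal B),$$
where $\mathcal B$ is the set of all its bad bonds. The function $w$ is multiplicative over sets with no common site. Since $\mathbb E\,e^{J(\varepsilon-1)}=e^{-b_J}$,
$$\mathbb E\,w(\mathcal B)=e^{-b|\mathcal B^0|-(b_J-b)|\mathcal B^1|}\le e^{-\gamma|\mathcal B|}.\tag{8}$$

Two bonds are *linked* if they have endpoints at distance at most $R$. A *contour* $\Gamma$ is a linked component of the bad bonds, and $\bar\Gamma$ is the set of its endpoints.

Every plaquette contains an even number of bad bonds, all linked to each other. Thus $\Gamma$ meets every plaquette evenly, and so it is the bond boundary $\partial A$ of a unique finite set $A$. The complement of $\Lambda$ is connected and contains no bad bond, so $A\subset\Lambda$. Since $\tau$ is the product of $(-1)^{\mathbf 1_A}$ over its contours, $\tau_x=-1$ implies $x\in A$ for at least one of them.

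The $R$-neighborhood of $\bar\Gamma$ is connected and touches no other bad bond. On it, therefore,
$$\tau=\eta\,(-1)^{\mathbf 1_A}\tag{9}$$
for a constant sign $\eta$. The pair $(A,\eta)$ determines $\Gamma^0$ and $\Gamma^1$.

*Coarse graining.* Fix $x$. Let $\mathcal A_M$ be the family of finite sets $A\ni x$ whose boundary $\Gamma$ is linked and has $M$ bonds.

**Lemma 2.** *The family $\mathcal A_M$ is empty for $M<d$, and*
$$|\mathcal A_M|\le\exp(CM\ln^3d/d).\tag{10}$$
*To each $A\in\mathcal A_M$ one can assign finite sets $A_r$, $r=1,2,4,\dots$, with the following properties.*

*(i) $A\triangle A_1$ has at most $12\ell M/d$ sites, all within distance $\ell$ of $\bar\Gamma$.*

*(ii) $|A\triangle A_r|\le3rM$.*

*(iii) $A_r$ is empty if $r^2>3M/d^6$. Otherwise it takes at most $\exp[CM\ln(dr)/(d^5r^2)]$ values as $A$ varies.*

*Proof.* Let $M_i$ be the number of bonds of $\Gamma$ in direction $i$. Among the directions $4,\dots,d$, let $I$ consist of the $\ell$ with smallest $M_i$. Then $\sum_{i\in I}M_i\le2\ell M/d$.

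Let $Q_r$ be the box with side $r$ in directions $1,2,3$, side $2$ in the directions $I$, and side $1$ in the others. Tile $\mathbb G$ periodically by cells $y+Q_r$, with a uniformly random offset, and call $y$ the corner of its cell. Let $A_r$ be the union of the cells whose corner is in $A$.

The corner of the cell containing a given site is displaced from it by a uniform element of $Q_r$. Also $|A\triangle(A+e_i)|$ equals $M_i$ in a long direction and $2M_i$ in a short one. The mean of $|A\triangle A_r|$ is thus at most $(r-1)M+4\ell M/d$.

Call a corner $y$ a *jump* if exactly one of $y$ and $y+re_1$ is in $A$. The mean number of jumps is
$$\frac{|A\triangle(A+re_1)|}{r^32^\ell}\le\frac{M}{d^6r^2}.$$
By Markov's inequality we can fix an offset for which both quantities are at most three times these bounds. This gives (ii) and the cardinality in (i). A site of $A\triangle A_1$ is joined to its corner by a path of length at most $\ell$ that crosses $\Gamma$, which completes (i).

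There are at most $j=\lfloor3M/(d^6r^2)\rfloor$ jumps. Together with $I$ they determine the finite set $A_r$, which is empty if there are none. Suppose $j\ge1$.

The run of $A$ that starts at $x$ in direction $e_1$ has at most $M$ sites, since each lies on a different line in direction 2 and each such line crosses $\Gamma$. Call the bond of $\Gamma$ that ends this run the *anchor*. A walk from $x$ through the anchor can visit all of $\bar\Gamma$ in $5RM$ steps, and every jump is within distance $r$ of $\bar\Gamma$.

List the jumps in the order given by this walk, repeating the last one until the list has length $j$. The successive displacements, starting from $x$, have total length at most $5RM+2rj\le6RM$. They form $jd$ integers, which can be chosen in at most
$$2^{jd}\binom{6RM+jd}{jd}\le\Big[2e\Big(1+\frac{6RM}{jd}\Big)\Big]^{jd}$$
ways. There are at most $d^\ell\le e^{jd}$ choices of $I$. Since $jd$ lies between $\frac32M/(d^5r^2)$ and $3M/(d^5r^2)$, we obtain (iii).

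It remains to count the sets $A$. For each other direction, a bond of $\Gamma$ lies in a plaquette, which must contain a second bond of $\Gamma$. So every bond of $\Gamma$ is linked to at least $d-1$ others, and $M\ge d$.

Choose a maximal $U\subset\Gamma$, containing the anchor, whose elements are at least three links apart within $\Gamma$. Their neighborhoods are disjoint, so $|U|\le M/d$. Every bond of $\Gamma$ is within two links of $U$, and $U$ is connected by steps of at most five links.

At most $K=e^{C\ln^2d}$ bonds of $\mathbb G$ lie within five links of a given bond. Encoding $U$ by a tour of a spanning tree leaves at most $MK^{3M/d}$ choices for it. Given $U$, the bonds of $\Gamma$ in the directions $I$ are at most $2\ell M/d$ out of $KM$ candidates, which leaves at most $(eKd)^{2\ell M/d}$ choices.

These bonds, the set $I$, the offset for $r=1$ and the set $A_1$ determine $A$. Indeed $A_1$ decides the corners, and every site is joined to its corner using only the directions $I$. There are at most $(2d)^\ell$ choices of $I$ and the offset. Multiplying the bounds, and using $M\ge d$, gives (10). ∎

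*Fluctuations of the free energy.* Let $\omega_y$ consist of $\xi_y$ and the signs of the bonds whose lower endpoint is $y$. Put $F(\omega)=\ln\sum_\tau\mathcal W_\omega(\tau)$. With $\omega'$ an independent copy of $\omega$, define for a finite set $A$
$$(\theta_A\omega)_y=\begin{cases}\omega_y,& y\notin A,\\ \omega_{y-e_1},& y\in A,\ y-e_1\in A,\\ \omega'_y,& y\in A,\ y-e_1\notin A.\end{cases}$$
No variable is used twice, so $\theta_A\omega$ has the same law as $\omega$.

**Lemma 3.** *Outside an event of probability $e^{-d^2/C}$,*
$$F(\theta_{A_1}\omega)-F(\omega)\le\gamma M/4\qquad\text{for all }M\text{ and all }A\in\mathcal A_M .$$

*Proof.* For $y\in\Lambda$, the partition function restricted to $n_y=0$ does not depend on $\omega_y$. It is within a factor $1+e^{\mu+1}$ of the full one. For $y\notin\Lambda$, empty instead its unique neighbor in $\Lambda$, if there is one. Since $\mu\le2d\ln2$, changing one $\omega_y$ changes $F$ by at most $2d$.

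For two sets $A'$ and $A''$, the fields $\theta_{A'}\omega$ and $\theta_{A''}\omega$ coincide outside a deterministic set of at most $2|A'\triangle A''|$ sites. Condition on their common values outside it. The two free energies then have the same mean. For a function of $n$ independent variables with oscillation at most $a$ in each, a one sided deviation $v$ from the mean has probability at most $e^{-2v^2/na^2}$ [21]. Applying this to each free energy with $v=u/2$,
$$\Pr\big[F(\theta_{A'}\omega)-F(\theta_{A''}\omega)>u\big]\le2\exp\Big(-\frac{u^2}{16d^2|A'\triangle A''|}\Big).\tag{11}$$

Telescope along $A_1,A_2,A_4,\dots$, which ends at the empty set. Allow the step from $A_r$ to $A_{2r}$ the amount $u_r=\gamma Mr^{-1/4}/28$. These amounts sum to less than $\gamma M/4$.

By (ii), $|A_r\triangle A_{2r}|\le9rM$. As $\gamma\ge1/d$, a given step exceeds $u_r$ with probability at most
$$2\exp\big[-M/(Cd^4r^{3/2})\big].$$
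By (iii), the number of possible steps is at most $\exp[CM\ln(dr)/(d^5r^2)]$. For large $d$, this exponent is less than half the previous one, uniformly in $r$.

A step is needed only if $r^2\le3M/d^6$. Then $M\ge d^6/3$ and $M/(d^4r^{3/2})\ge M^{1/4}d^{1/2}/3$. The total failure probability is at most
$$\sum_{M\ge d^6/3}2M\exp(-M^{1/4}d^{1/2}/C)\le e^{-d^2/C},$$
with a larger $C$ on the right. ∎

*Proof of Theorem 2.* Suppose that $\tau$ contains the contour $(A,\eta)$, with $A\in\mathcal A_M$. Its other bad bonds split into $\mathcal B_{\rm in}$, inside $A$, and $\mathcal B_{\rm out}$, outside $A$. Define
$$\tau'_y=\begin{cases}\tau_y,& y\notin A,\\ -\tau_{y-e_1},& y\in A,\ y-e_1\in A,\\ \eta,& y\in A,\ y-e_1\notin A.\end{cases}$$
In the second case $n'_y=n_{y-e_1}$, so the particles inside $A$ are moved by one step. The configuration $\tau'$ satisfies the boundary condition. By (9), the map $\tau\mapsto\tau'$ is injective for fixed $(A,\eta)$.

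Let $\tau^{\rm out}$ equal $\tau$ off $A$ and $\eta$ on $A$. Let $\tau^{\rm in}$ equal $-\tau$ on $A$ and $\eta$ off $A$. By (9), their bad bonds are $\mathcal B_{\rm out}$ and $\mathcal B_{\rm in}$, and $\tau'_y=\eta\,\tau^{\rm out}_y\tau^{\rm in}_{y-e_1}$. The bad bonds of $\tau'$ are therefore $\mathcal B_{\rm out}$ and $\mathcal B_{\rm in}+e_1$. These two sets share no site, because the second still lies inside $A$.

We compare $\mathcal W_\omega(\tau)$ with the weight of $\tau'$ in the disorder $\theta_{A_1}\omega$.

- *Bonds.* All endpoints in $\mathcal B_{\rm out}$, $\mathcal B_{\rm in}$ and $\mathcal B_{\rm in}+e_1$ are farther than $\ell$ from $\bar\Gamma$. By (i), $A$ and $A_1$ agree there. The remaining bad bonds thus keep their signs and occupations, and only the factor $w(\Gamma)$ is lost.
- *Random field.* With $\theta_A$, the terms $\xi_yn_y$ match except at the first and last sites of the runs of $A$ in direction $e_1$. This changes their sum by at most $M$. Replacing $\theta_A$ by $\theta_{A_1}$ changes it by at most $4|A\triangle A_1|\le M$ more.
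- *Pair term.* Fix a shortest path from $0$ to $z$. At most $4|z|M$ of its translates meet $\bar\Gamma$. Every other translate lies outside $A$ and keeps its term in $\mathcal N_z$, or lies inside $A$ and has its term shifted by $e_1$. Hence $\mathcal N_z(\tau)\le\mathcal N_z(\tau')+4|z|M$.

Since $2|h|+4g|z|\le\gamma/4$, summing over $\tau$ gives
$$\big\langle\mathbf 1[(A,\eta)\text{ occurs}]\big\rangle\le e^{\gamma M/4}\,w(\Gamma)\,e^{F(\theta_{A_1}\omega)-F(\omega)} .$$
For large $C_0$, (10) gives $|\mathcal A_M|\le e^{\gamma M/4}$. Lemma 3 and (8) now yield
$$\mathbb E\big\langle\mathbf 1[\tau_x=-1]\big\rangle\le e^{-d^2/C}+2\sum_{M\ge d}e^{-\gamma M/4}\le e^{-\gamma d/5},$$
where the last step uses $\gamma d\ge\frac12C_0\ln^3d$. This is (7).

For the overlaps, set $g=h=0$. If both replicas are even, $\mathbb E\langle n_x\rangle^2\ge1-2\delta$ on even sites. Jensen's inequality gives $P(\lambda)\ge\lambda(\frac12-\delta)$ for $\lambda>0$. By translation, (7) also holds with the two sublattices exchanged. If one replica is even and the other odd, $\mathbb E\langle n_x\rangle_{\rm even}\langle n_x\rangle_{\rm odd}\le\delta$ on every site, so $P(-\lambda)\ge-\lambda\delta$. ∎

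It follows that, for every $\lambda>0$,
$$\liminf_{N\to\infty}\int_{-\lambda}^{\lambda}\kappa_{SG}(\lambda')\,d\lambda'\ge\tfrac12-2\delta .$$
The nonlinear compressibility thus develops a delta peak at zero coupling. For $\mu$ sufficiently negative, two weakly coupled replicas satisfy Dobrushin's uniqueness condition, and $q_-=q_+$. The density variables therefore undergo a static transition as $\mu$ grows.

## V. Aging

Constants may again depend on the lattice, $J$ and $\mu$.

**Theorem 3.** *Assume (3). After the quench from the empty lattice,*
$$\liminf_{t_w\to\infty}c(t_w+s,t_w)\ge\tfrac14-3\delta\quad\text{for every }s\ge0,\tag{12}$$
$$\limsup_{t\to\infty}|c(t,t_w)|\le2\delta\quad\text{for every }t_w\ge0.\tag{13}$$
*Moreover, for all $z$ and $t$,*
$$\Pr[\tau_0(t)\ne\tau_z(t)]\le2\delta+32|z|\Phi(t)/\gamma .\tag{14}$$

Since $c\le\frac14$ always, the plateau lies almost at the largest possible value. It outlasts any fixed time lag, yet the correlation leaves it at every age. By (14), the ordered domains grow at least as $(\ln t)^{1/k}$.

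*Proof.* With the even boundary condition, (7) gives
$$\partial_g\mathbb EF=\mathbb E\langle\mathcal N_z\rangle\le2\delta|\Lambda|$$
for $0\le g\le\gamma/(32|z|)$. Boundary conditions contribute only surface terms. Hence, for the unperturbed periodic system,
$$\limsup_{N\to\infty}N^{-1}\mathbb E\ln\pi[e^{g\mathcal N_z}]\le2\delta g .$$
Apply (5) and Lemma 1 with $g=\gamma/(32|z|)$. The law of $\tau_x\tau_{x+z}$ does not depend on $x$, so (14) follows.

Let $Y$ be the average of $\tau$ over a box of even side and volume $V$. Because $\tau_x=\pm1$,
$$1-Y^2=\frac1V\sum_x|\tau_x-Y|=\frac2{V^2}\sum_{x,y}\mathbf 1[\tau_x\ne\tau_y].$$
By (14), for every fixed box,
$$\limsup_{t\to\infty}\mathbb E[1-Y(t)^2]\le4\delta .\tag{15}$$

Translation invariance gives, for every $x$,
$$4c(t,t_w)=\mathbb E\,\tau_x(t)\tau_x(t_w)-[2\rho(t)-1][2\rho(t_w)-1].$$
Average this over the box. Replacing $\tau_x(t)$ by $Y(t)$ in the first term costs at most $\mathbb E[1-Y(t)^2]$. The box contains equally many even and odd sites, so
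$$|2\rho(t)-1|=\Big|\mathbb E\,\frac1V\sum_x(-1)^{|x|}\big(\tau_x(t)-Y(t)\big)\Big|\le\mathbb E[1-Y(t)^2].\tag{16}$$
Therefore
$$\big|4c(t,t_w)-\mathbb E\,Y(t)Y(t_w)\big|\le2\,\mathbb E[1-Y(t)^2].\tag{17}$$

At a fixed time $t_w$ the mean of $Y$ is zero. Correlations decay with distance, since the disorder and the initial spins are independent and information propagates at finite speed [17]. Thus $\mathbb E\,Y(t_w)^2\to0$ as $V\to\infty$. Letting $t\to\infty$ and then $V\to\infty$ in (17) proves (13).

For (12) we show that $Y$ hardly moves during a fixed time lag. Work on the periodic lattice. The drift of $Y$ is $\psi=\sum_\alpha W_\alpha\nabla_\alpha Y$. Only $O(V)$ moves affect $Y$, and
$$|\nabla_\alpha Y|\le4/V,\qquad|\psi|\le C,\qquad|\nabla_\alpha\psi|\le C/V .$$
By detailed balance, with $f$ as in Lemma 1,
$$\nu_t[\psi^2]=-\frac12\sum_\alpha\pi\Big[W_\alpha\big(f\,\nabla_\alpha\psi+(\psi\circ\alpha)\nabla_\alpha f\big)\nabla_\alpha Y\Big].$$
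The Cauchy–Schwarz inequality gives $\pi[W_\alpha|\nabla_\alpha f|]\le C\mathcal E_\alpha^{1/2}$. After averaging over the disorder, all translates of a move contribute equally, so $\mathbb E\mathcal E_\alpha\le2\,\mathbb E\mathcal E/N$. Hence
$$\mathbb E\,\psi(t)^2\le C/V+C(\mathbb E\mathcal E/N)^{1/2}.$$

By (4), the integral of $\mathcal E$ after $t_w$ is at most $N\Phi(t_w)$. The martingale part of $Y(t_w+s)-Y(t_w)$ has variance at most $Cs/V$. Combining the two parts,
$$\mathbb E\big[Y(t_w+s)-Y(t_w)\big]^2\le C(s+s^2)/V+Cs^{3/2}\Phi(t_w)^{1/2}.$$
Let $t_w\to\infty$ and then $V\to\infty$. By (15), $\mathbb E\,Y(t_w+s)Y(t_w)$ is asymptotically at least $1-4\delta$. Then (17) gives (12). ∎

## VI. FDT

For a stationary system, the FDT identifies the linear response with $c(t,t)-c(t,t_w)$. As in a simulation, we keep the probing field small but fixed while the times grow.

**Theorem 4.** *(a) For any $k,m,J,\mu$, let $t-t_w\to\infty$ and then $h\downarrow0$. Every limit point of $\chi_h(t,t_w)$ lies in $[\rho_--q_+,\ \rho_+-q_-]$.*

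*(b) Assume (3) and $0<h\le\gamma/32$. For all $t\ge t_w$,*
$$-\Phi(t-t_w)/h^2\le\chi_h(t,t_w)\le2\delta+\Phi(t-t_w)/h^2 .$$

*Proof.* Write $p(h)$ for the pressure in the random field, and $p_N(h)$ for its finite volume version. Lemma 1 applies from time $t_w$ on. Inequality (5), with $\varphi=\lambda h\sum_x\xi_xn_x$, gives
$$\lambda h^2\chi_h(t,t_w)\le\Phi(t-t_w)+p(h+\lambda h)-p(h).\tag{18}$$

Regard $\langle n_x\rangle$ as a function of the field at $x$ alone. Its derivative is the thermal variance of $n_x$, and the logarithm of that variance has derivative at most one in absolute value. Averaging over $\xi_x=\pm1$ therefore gives, for $h>0$,
$$he^{-2h}v_N(h)\le p_N'(h)\le he^{2h}v_N(h),\tag{19}$$
where
$$v_N(h)=\frac1N\sum_x\mathbb E\big[\langle n_x\rangle-\langle n_x\rangle^2\big].$$
This holds for any boundary condition.

The two terms of $v_N$ are derivatives of the finite volume pressures with respect to $\mu$ and to the replica coupling. A field of size $h$ changes these pressures by $O(h)$. By convexity, as $N\to\infty$ and then $h\to0$, the two terms are confined to $[\rho_-,\rho_+]$ and $[q_-,q_+]$. Integrate (19), insert the result in (18), and finally let $\lambda\to0$ from either side. This proves (a).

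For (b), compute $p$ with the even boundary condition. The variance of $n_x$ is at most $\langle\mathbf 1[\tau_x=-1]\rangle$, so Theorem 2 gives $v_N\le\delta$ for all fields up to $2h$. By (19),
$$p(2h)-p(h)\le\tfrac32h^2e^{4h}\delta\le2h^2\delta,\qquad p(0)\le p(h).$$
Now use (18) with $\lambda=1$ and $\lambda=-1$. ∎

When $\rho_-=\rho_+$ and $q_-=q_+$, part (a) and Theorem 1 show that the FDT holds in the limit of long waiting times and long lags. A lasting violation therefore requires a static singularity. This is a rigorous, though less detailed, counterpart of the relation between statics and dynamics of Franz, Mézard, Parisi and Peliti [22].

In the regime (3) the violation is nearly complete. By (13), (15) and (16), for every $t_w$,
$$\liminf_{t\to\infty}\,[c(t,t)-c(t,t_w)]\ge\tfrac14-3\delta .$$
With part (b), the mean fluctuation-dissipation ratio satisfies
$$\limsup_{t\to\infty}\frac{|\chi_h(t,t_w)|}{c(t,t)-c(t,t_w)}\le9\delta ,$$
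whereas the FDT would give 1. The bound on $\chi_h$ is uniform in $t_w$, so it applies throughout the decay from the plateau. The aging branch of the plot of response against correlation is almost horizontal, as found numerically for domain growth [23].

## VII. Conclusions

On three dimensional lattices of large coordination, and on hypercubic lattices of large dimension, we have proved that the FILG ages forever and violates the FDT. The results hold for the usual independent symmetric disorder, including the Frustrated Percolation limit $J=\infty$. On these lattices they also answer the question of Refs. [4,7]: the density variables have a static transition, with a singular nonlinear compressibility at zero replica coupling. Neighboring particles pay for their mutual constraints, and this repulsion is enough to select a sublattice. The resulting aging has a fluctuation-dissipation ratio close to zero, unlike the value of order one reported for the simple cubic lattice.

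On the simple cubic lattice we have shown that the density reaches equilibrium for every finite $\mu$, and that aging of the density overlap can persist only if $P(\lambda)$ has a kink at zero. The behavior seen in Ref. [4] is thus either a long transient or the sign of a static singularity. We have not decided which. Measuring the overlap of weakly coupled replicas would test this directly, since a finite $\kappa_{SG}$ at exactly zero coupling does not exclude a kink.

The constants $d_0$ and $C_0$ were not computed, and sublattice order may well be absent at coordination six. As a heuristic indication, annealing the disorder gives an Ising antiferromagnet with coupling $b_J/4<0.174$, below the critical value of about $0.222$ for that lattice. The existence of a 1RSB phase, at chemical potentials above the range (3) or at low coordination, remains open.
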